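\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\DA}{\texttt{DA}}

\title{Finding a Single Stable Pair Requires Quadratic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a stable matching among $n$ men and $n$ women requires $\Omega(n^2)$ bits of communication between the two sides. Gonczarowski, Nisan, Ostrovsky, and Rosenbaum extended this bound to matchings that get more than half of the couples right. They left open whether weaker approximations are cheaper, and whether it is cheaper to find a single stable pair. We show that both tasks need $\Omega(n^2)$ bits. More generally, there is an absolute constant $C$ such that $\Omega(n^2)$ bits are needed to output \emph{any} nonempty set of pairs in which a $C/n$ fraction are stable. This threshold is optimal up to the constant, since a $1/n$ fraction can be achieved without communication. The bound holds for randomized protocols and for markets with complete lists and a unique stable matching. For the proof, we construct a market in which four men and four women, by promoting one another, select one of $\Theta(n)$ possible partners for every other agent.
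\end{abstract}

\section{Introduction}\label{sec:intro}

The deferred acceptance (\DA{}) algorithm of \citet{GS62} finds a stable matching among $n$ men and $n$ women with at most $n^2$ proposals. \citet{Knuth76} asked whether a quadratic amount of work is necessary. The question matters beyond running time, because participants in a large market often find it costly to form and report their preferences. A sequence of results has shown that $\Omega(n^2)$ queries are unavoidable \citep{NH90,Segal07,GNOR19}. The most general of these allows randomization and unlimited free communication within each side of the market.

It is natural to hope that part of a stable matching is cheaper than all of it. \citet{GNOR19} call a matching \emph{$(1-\varepsilon)$-stable} if it shares at least $(1-\varepsilon)n$ couples with some stable matching. They proved that finding one takes $\Omega(n^2)$ bits when $\varepsilon<1/2$. They proved the same bound for finding a linear number of \emph{stable pairs}, that is, pairs that are married in some stable matching. They left two questions open:
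\begin{enumerate}[label=(\arabic*)]
\item How much communication is needed to find a $(1-\varepsilon)$-stable matching when $1/2\le\varepsilon<1$?
\item How much communication is needed to find a single stable pair?
\end{enumerate}

Our approach to these questions resembles a model of strategic behavior. In \emph{accomplice manipulation} \citep{BH19,HUV21}, a man changes the partners of other agents by pushing women up in his own list. \citet{HUV21} showed that any improvement he obtains for a woman by pushing up a whole set can be obtained by pushing up just one member of that set. Thus one entry in a long list can carry the entire effect. The following example shows how large the effect of one entry can be.

\begin{example}[\textbf{A promotion that is returned}]\label{eg:intro}
The \DA{} outcome of the profile below is underlined.
\[
\begin{array}{lllll@{\qquad\qquad}lllll}
\boldsymbol{m_4}: & \underline{w_4} & w_3 & w_2 & w_1^* & \boldsymbol{w_1}: & \underline{m_1} & m_2 & m_3 & m_4^*\\
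m_1: & \underline{w_1} & w_2^* & w_3 & w_4 & w_2: & m_1^* & \underline{m_2} & m_3 & m_4\\
m_2: & w_1 & \underline{w_2} & w_3^* & w_4 & w_3: & m_1 & m_2^* & \underline{m_3} & m_4\\
m_3: & w_1 & w_2 & \underline{w_3} & w_4^* & w_4: & m_1 & m_2 & m_3^* & \underline{m_4}
\end{array}
\]
If $m_4$ moves $w_1$ to the top of his list, she rejects him and the outcome stays the same. It also stays the same if only $w_1$ moves $m_4$ to the top. If both do so, the outcome becomes the matching marked by $*$, and every agent has a new partner.
\end{example}

A returned promotion can be hidden among $\Theta(n^2)$ promotions that are not returned, and locating it is then as hard as set disjointness. However, this alone does not answer the two questions. Example~\ref{eg:intro} has just two possible outcomes, so a guess that mixes them is about half right in either case. Moreover, a protocol that needs only one pair may choose the easiest agent in the market.

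\paragraph{The location of a promotion can determine every couple.}
We construct a market in which the outcome depends on \emph{where} the returned promotions are. There are $\Theta(n^2)$ possible locations, arranged in a square grid. Each location leads to a unique stable matching, and every couple of that matching reveals the row or the column of the location. No agent is exempt, not even those whose lists encode the grid. A protocol that does noticeably better than guessing therefore narrows the search to a small fraction of the grid, which is too little to contain the difficulty of set disjointness.

\paragraph{Our contributions.}
Call a nonempty set of man-woman pairs \emph{$\gamma$-accurate} if at least a $\gamma$ fraction of its members are stable pairs. Our main result (Theorem~\ref{thm:main}) is that a protocol that outputs a $\gamma$-accurate set with probability $p$ must communicate at least
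\[
\alpha p n^2-n/\gamma
\]
bits, where $\alpha>0$ is an absolute constant. This has the following consequences.
\begin{itemize}[leftmargin=*]
\item \textbf{Approximately stable matchings}: Finding a $(1-\varepsilon)$-stable matching takes $\Omega(n^2)$ bits for every fixed $\varepsilon<1$. The bound holds even if only a sufficiently large \emph{constant} number of couples must be right (Corollary~\ref{cor:approx}). The previous bound required more than $n/2$ correct couples.
\item \textbf{A single pair}: Finding one stable pair takes $\Omega(n^2)$ bits (Corollary~\ref{cor:single}). The previous bound required a linear number of pairs.
\item \textbf{Shortlists}: It takes $\Omega(n^2)$ bits even to narrow down the partner of one agent, chosen by the protocol, to a small constant fraction of the other side (Corollary~\ref{cor:shortlist}).
\end{itemize}
The \DA{} algorithm solves all these tasks with $O(n^2\log n)$ bits. Our results therefore determine their complexity up to the logarithmic factor that \citet{GNOR19} left for exact stable matching. We do not remove that factor.

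\section{Related Work}

\citet{NH90} proved a quadratic lower bound for deterministic algorithms that query individual ranks. \citet{Segal07} proved one for deterministic and nondeterministic communication among all $2n$ agents, and \citet{CL10} obtained $\Omega(n^2\log n)$ bounds in more restricted models. The work closest to ours is that of \citet{GNOR19}. We take from it the two-party model, the notion of approximation (which generalizes that of \citealp{Unver05}), and the idea of encoding one coordinate of set disjointness in each man-woman pair. Our contribution is a market in which every couple depends on the location of the common element.

Approximate stability can also be measured by the number of blocking pairs. Under that measure, fast distributed algorithms exist \citep{FKPS10,OR15,CC26}. This is consistent with our results, because a matching with a single blocking pair may share no couple with any stable matching \citep{GNOR19}. Communication can also be saved under distributional assumptions on preferences \citep{ABKS20}. A separate line of work counts the trials needed when each proposed matching is answered with one blocking pair \citep{BCZ13,EGK20}.

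Accomplice manipulation was introduced by \citet{BH19}. \citet{HUV21} analyzed it through push up operations. They showed that one promotion is as good as many, as \citet{VG17} had shown for a woman manipulating on her own. They also showed that an accomplice whose partner changes after a push up is matched to a woman he pushed up. Our construction also uses push up operations. We cannot apply these facts directly, since in our market many agents on both sides push up at once, and we need to control all stable matchings. We prove the required statement (Theorem~\ref{thm:steer}) with the successor relation from the theory of rotations \citep{IL86,GI89}. The pattern of men moving in opposite directions along a line of women is modeled on the odd-even transposition sorting network.

\section{Preliminaries}

\subsection{Stable Matching Problem}

\paragraph{Problem setup}
A market consists of a set $M$ of $n$ men and a set $W$ of $n$ women. Each agent ranks the entire other side in a strict order. A \emph{matching} $\mu$ is a bijection between $M$ and $W$. We regard it as a set of $n$ pairs and write $\mu(a)$ for the partner of agent $a$. A pair \emph{blocks} $\mu$ if its members prefer each other to their partners, and $\mu$ is \emph{stable} if no pair blocks it. A \emph{stable pair} is a member of some stable matching. For $0<\gamma\le1$, a nonempty set $P\subseteq M\times W$ is \emph{$\gamma$-accurate} if it contains at least $\gamma|P|$ stable pairs.

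\paragraph{Communication}
Alice knows the lists of all men, and Bob knows the lists of all women. They share random bits. The \emph{cost} of a protocol is the largest number of bits exchanged on any input. We only require that one designated player learns the output, so sending the output is not part of the cost. Unless stated otherwise, a protocol must succeed with probability at least $2/3$ on every input. We use the following lower bound for unique disjointness.

\begin{proposition}[\citealp{KS92,Razborov92}]\label{prop:disj}
There is a constant $0<\delta\le1$ with the following property. Suppose that Alice and Bob hold subsets $X$ and $Y$ of a universe of size $u$, and are promised that $|X\cap Y|\le1$. Every randomized protocol that decides whether $X\cap Y=\emptyset$ with error probability at most $1/3$ has cost at least $\delta u$.
\end{proposition}

\subsection{Structural Observations}\label{sec:structural}

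\paragraph{Push up operations}
An agent \emph{pushes up} a set of agents by moving them to the top of his or her list, leaving the order of the others unchanged.

\paragraph{Successors}
Fix a stable matching $\nu$. The \emph{successor} of a man $m$ is the first woman below $\nu(m)$ in his list who prefers $m$ to her partner in $\nu$. If she exists, then $m$ \emph{points to} her partner. Otherwise $m$ is \emph{terminal}. A man is \emph{anchored} if following pointers from him leads to a terminal man; in particular, terminal men are anchored. The same terms apply to women, with the two sides exchanged.

The next fact is standard in the theory of rotations \citep{GI89}. Its proof, like the proofs of all lemmas below, is given in the appendix.

\begin{proposition}\label{prop:anchor}
Let $\nu$ be a stable matching and let $(m,w)\in\nu$. If both $m$ and $w$ are anchored, then $(m,w)$ belongs to every stable matching.
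\end{proposition}

\section{Theoretical Results}

\subsection{Steering a Market by Push Up Operations}\label{sec:steering}

We start with a family of disjoint matchings, each of which omits two men and two women. We then choose preferences so that each matching is forced once its four omitted agents are taken away. Finally, we use push up operations to take them away.

\paragraph{The zigzag market}
Fix integers $K\ge2$ and $N\ge6K$. The women are $w_j$ for $-K\le j\le N$. The men are named by \emph{labels}
\[
r_i\quad(2\le i\le 3K+2)\qquad\text{and}\qquad \ell_i\quad(-2K\le i\le N-2K-1).
\]
Some men have two labels:
\begin{align*}
r_i&=\ell_{1-K-i} &&\text{for } 2\le i\le K+1 &&(\text{the \emph{left-wall men}}),\\
r_i&=\ell_{N+2-i} &&\text{for } 2K+3\le i\le 3K+2 &&(\text{the \emph{right-wall men}}).
\end{align*}
All other labels name distinct men. There are $(3K+1)+N-2K=N+K+1$ men, which is also the number of women.

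For $0\le t\le K$, define $\nu_t\coloneqq A_t\cup B_t\cup C_t$, where
\begin{align*}
A_t&\coloneqq\{(\ell_{j-t},\,w_j): -K\le j\le 2t-1\},\\
B_t&\coloneqq\{(r_{j-t},\,w_j): 2t+2\le j\le 2t+2K\},\\
C_t&\coloneqq\{(\ell_{j-t-2K-1},\,w_j): 2t+2K+1\le j\le N\}.
\end{align*}
Also define
\[
Z_t\coloneqq\{w_{2t},\ w_{2t+1},\ r_{t+2K+1},\ r_{t+2K+2}\},\qquad
B_t^+\coloneqq B_t\cup\{(r_{t+2K+1},\,w_{2t+2K+1})\}.
\]
The \emph{edges} of the zigzag market are the members of $\bigcup_{t=0}^K(A_t\cup B_t^+\cup C_t)$. An edge is an \emph{$r$-edge} or an \emph{$\ell$-edge} according to the label under which it is listed.

\begin{example}
Let $K=2$ and $N=12$. Then $r_2=\ell_{-3}$, $r_3=\ell_{-4}$, $r_7=\ell_7$, and $r_8=\ell_6$. The table shows the partner of each woman $w_j$.
\[
\begin{array}{c|ccccccccccccccc}
j&-2&-1&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\nu_0&\ell_{-2}&\ell_{-1}&\cdot&\cdot&r_2&r_3&r_4&\ell_0&\ell_1&\ell_2&\ell_3&\ell_4&\ell_5&\ell_6&\ell_7\\
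\nu_1&\ell_{-3}&\ell_{-2}&\ell_{-1}&\ell_0&\cdot&\cdot&r_3&r_4&r_5&\ell_1&\ell_2&\ell_3&\ell_4&\ell_5&\ell_6\\
\nu_2&\ell_{-4}&\ell_{-3}&\ell_{-2}&\ell_{-1}&\ell_0&\ell_1&\cdot&\cdot&r_4&r_5&r_6&\ell_2&\ell_3&\ell_4&\ell_5
\end{array}
\]
The men omitted by the three rows are $\{r_5,r_6\}$, $\{r_6,r_7\}$, and $\{r_7,r_8\}$. No couple appears twice.
\end{example}

\begin{lemma}\label{lem:basic}
No man-woman pair is both an $r$-edge and an $\ell$-edge. For each $0\le t\le K$, the set $\nu_t$ matches every agent outside $Z_t$ exactly once and matches no agent of $Z_t$. The sets $\nu_0,\dots,\nu_K$ are pairwise disjoint as sets of man-woman pairs.
\end{lemma}

\paragraph{Preferences over edges}
Think of the women as standing on a line. A man walks to the right under an $r$-label and to the left under an $\ell$-label, and he prefers the women he meets earlier. A man with two labels turns around at a wall. Formally:
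\begin{itemize}[leftmargin=*]
\item A man ranks his $r$-edges in increasing order of $j$, and his $\ell$-edges in decreasing order of $j$. A left-wall man prefers all his $\ell$-edges to all his $r$-edges. A right-wall man prefers all his $r$-edges to all his $\ell$-edges.
\item A woman prefers edges of greater \emph{height}, where
\[
h(r_i,w_j)\coloneqq j-2i\qquad\text{and}\qquad h(\ell_i,w_j)\coloneqq 2i-j-1.
\]
\end{itemize}
At a fixed woman, $r$-edges and $\ell$-edges have heights of opposite parity, so there are no ties. As $j$ increases, the height of $\nu_t$ rises along $A_t$, falls along $B_t$, and rises again along $C_t$. The omitted women stand at the peak of this zigzag, and the peak moves with $t$.

Let $G_t$ be the zigzag market with the agents of $Z_t$ deleted. In $G_t$, blocking pairs and successors are defined using edges only.

\begin{lemma}\label{lem:stable}
For $0\le t\le K$, no edge of $G_t$ blocks $\nu_t$.
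\end{lemma}

The next two lemmas show that no agent can move away from $\nu_t$. They also identify the terminal agents, which will let us complete the lists without adding dummy agents. This is essential, because a dummy couple would be a stable pair that anyone could name.

\begin{lemma}\label{lem:men}
Let $1\le t\le K-1$. In $G_t$, every man is anchored with respect to $\nu_t$. The terminal men are $\ell_{t-1}$, $\ell_t$, $r_{t+1}$, and $r_{t+2}$.
\end{lemma}

\begin{lemma}\label{lem:women}
Let $1\le t\le K-1$. In $G_t$, every woman is anchored with respect to $\nu_t$. The terminal women are $w_{2t+2K}$, $w_{2t+2K+1}$, and $w_{2t+2K+2}$.
\end{lemma}

\paragraph{The full market}
Let $n\ge30$ and $K\coloneqq\lfloor(n-2)/14\rfloor$. Take two disjoint zigzag markets with this value of $K$, having $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ agents per side. Both numbers are at least $7K+1$, so suitable values $N\ge6K$ exist. Superscripts $1$ and $2$ indicate the copy. Initially, each agent lists his or her edges in the order given above, followed by the rest of the other side in a fixed order.

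Let $\Gamma\coloneqq\{1,\dots,K-1\}^2$. To each point $(s,t)\in\Gamma$ we associate four pairs that cross between the copies:
\[
Q(s,t)\coloneqq\big\{(r^1_{s+2K+1},w^2_{2t}),\ (r^1_{s+2K+2},w^2_{2t+1}),\ (r^2_{t+2K+1},w^1_{2s}),\ (r^2_{t+2K+2},w^1_{2s+1})\big\}.
\]
These pairs match the eight agents of $Z^1_s\cup Z^2_t$ among themselves. The sets $Q(s,t)$ are pairwise disjoint. Indeed, the copy of the woman and the parity of her index determine which of the four forms a pair has, and the two indices then determine $(s,t)$.

Given $X,Y\subseteq\Gamma$, define the market $\mathcal M(X,Y)$ by the following push up operations.
\begin{itemize}[leftmargin=*]
\item Each man $m$ pushes up all women $w$ with $(m,w)\in Q(x)$ for some $x\in X$. He ranks them in increasing order of index.
\item Each woman $w$ pushes up all men $m$ with $(m,w)\in Q(y)$ for some $y\in Y$. She ranks them in increasing order of the index of their $r$-label.
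\end{itemize}
The men's lists depend only on $X$, and the women's lists depend only on $Y$. Our structural result says that the promotions that are not returned have no effect, while the four that are returned determine the whole matching.

\begin{theorem}[\textbf{Four returned promotions determine every couple}]\label{thm:steer}
If $X\cap Y=\{(s,t)\}$, then $\nu\coloneqq\nu^1_s\cup\nu^2_t\cup Q(s,t)$ is the unique stable matching of $\mathcal M(X,Y)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, $\nu$ is a matching. Call the eight agents of $Z^1_s\cup Z^2_t$ \emph{special} and the others \emph{ordinary}. Every list has three tiers: the agents who were pushed up, the edges, and the rest. The first tier lies in the other copy, and the second tier lies in the agent's own copy. In $\nu$, special agents have first-tier partners and ordinary agents have second-tier partners.

\emph{Stability.} Neither member of a blocking pair can have the other in the third tier. So a blocking pair is either an edge or a pair in which both members pushed each other up. A pair of the second kind lies in $Q(x)\cap Q(y)$ for some $x\in X$ and $y\in Y$. Then $x=y=(s,t)$, and the pair already belongs to $\nu$. An edge with a special endpoint does not block, because that endpoint has a first-tier partner. An edge between ordinary agents does not block, by Lemma~\ref{lem:stable}. Hence $\nu$ is stable.

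\emph{Ordinary agents.} We claim that their pointers in $\mathcal M(X,Y)$ are the same as in $G^1_s$ and $G^2_t$. Let $m$ be an ordinary man. Below his partner, his list contains edges and then the third tier. A special woman joined to $m$ by an edge prefers her own partner. An ordinary woman joined to him by an edge compares him with her partner as she does in the zigzag market. Thus, if $m$ has a successor in the zigzag market, he has the same successor here.

Suppose instead that $m$ is terminal in the zigzag market. By Lemma~\ref{lem:men}, he has either no $r$-label or an $r$-label of index at most $K+1$. Every man who occurs in a set $Q(\cdot)$ has an $r$-label of index at least $2K+2$. So no woman pushed $m$ up. Every woman in his third tier therefore has him in her third tier, and $m$ remains terminal.

The argument for women is symmetric. By Lemma~\ref{lem:women}, terminal women have index at least $2K+2$, whereas the women who occur in a set $Q(\cdot)$ have index at most $2K-1$. This proves the claim. By Lemmas~\ref{lem:men} and~\ref{lem:women}, all ordinary agents are anchored. By Proposition~\ref{prop:anchor}, every stable matching contains $\nu^1_s\cup\nu^2_t$.

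\emph{Special agents.} Every stable matching must now match the eight special agents among themselves. Within this group, $r^1_{s+2K+1}$ and $w^2_{2t}$ rank each other first, because first tiers are ordered by increasing index. The same holds for $r^2_{t+2K+1}$ and $w^1_{2s}$. Both pairs therefore belong to every stable matching. Among the four agents who remain, the members of each remaining pair of $Q(s,t)$ again rank each other first. So the stable matching is $\nu$.
\end{proof}

\subsection{The Communication Lower Bound}

Every couple in Theorem~\ref{thm:steer} reveals $s$ or $t$. We now use this to prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that the following holds for all $n$ and all $p,\gamma\in(0,1]$. Suppose that a randomized protocol outputs a $\gamma$-accurate set with probability at least $p$ on every market that has $n$ agents per side and a unique stable matching. Then its cost is at least $\alpha pn^2-n/\gamma$.
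\end{theorem}

\begin{proof}
Let $\alpha\coloneqq\delta/2352$, with $\delta$ as in Proposition~\ref{prop:disj}. For $n<58$ the stated bound is negative, so assume $n\ge58$. Then $K-1\ge(n-29)/14\ge n/28$. Let $c$ be the cost of the protocol. We use it to decide unique disjointness on the universe $\Gamma$.

A \emph{line} is a row $\{(s,\cdot)\}$ or a column $\{(\cdot,t)\}$ of $\Gamma$. For $1\le s,t\le K-1$, say that a pair in $\nu^1_s$ \emph{names} row $s$, a pair in $\nu^2_t$ names column $t$, and a pair in $Q(s,t)$ names row $s$. By Lemma~\ref{lem:basic} and the disjointness of the sets $Q(s,t)$, each man-woman pair names at most one line. This naming does not depend on the players' inputs.

Given $X$ and $Y$, the players run the protocol on $\mathcal M(X,Y)$. Suppose that Alice is the one who learns the output $P$; the other case is symmetric. She calls a line \emph{heavy} if at least $\gamma|P|/2$ pairs of $P$ name it. (If the output is not a nonempty set of pairs, no line is heavy.) There are at most $2/\gamma$ heavy lines. Alice sends the set of heavy lines, using $2(K-1)$ bits, and the restriction of $X$ to each of them, using $K-1$ bits per line. Bob replies with one bit that says whether these restrictions meet $Y$. This step costs at most $2K+2K/\gamma\le n/\gamma$ bits.

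If $X\cap Y=\emptyset$, Bob never reports a common element. Suppose that $X\cap Y=\{(s,t)\}$. By Theorem~\ref{thm:steer}, the market has a unique stable matching, and each of its pairs names row $s$ or column $t$. With probability at least $p$, the set $P$ contains at least $\gamma|P|$ such pairs. In that case one of these two lines is heavy, and Bob finds $(s,t)$.

The players repeat this procedure independently $\lceil2/p\rceil\le3/p$ times. They miss an existing common element with probability at most $e^{-2}<1/3$. Proposition~\ref{prop:disj} now gives
\[
\frac3p\Big(c+\frac n\gamma\Big)\ \ge\ \delta(K-1)^2\ \ge\ \frac{\delta n^2}{784},
\]
which is the claimed bound.
\end{proof}

Set $C\coloneqq\lceil3/\alpha\rceil$ and assume $n\ge C$. With $p=2/3$ and $\gamma=C/n$, the bound in Theorem~\ref{thm:main} is at least $\alpha n^2/3$. A matching that contains $C$ stable pairs is $C/n$-accurate, so we obtain the answer to the first question.

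\begin{corollary}\label{cor:approx}
Finding a matching that contains at least $C$ stable pairs requires $\Omega(n^2)$ bits. In particular, finding a $(1-\varepsilon)$-stable matching requires $\Omega(n^2)$ bits for every $\varepsilon\le1-C/n$, and the implied constant does not depend on $\varepsilon$.
\end{corollary}

Taking $\gamma=1$ answers the second question. Since the hard markets have a unique stable matching, it makes no difference whether the pair must belong to some stable matching or to all of them.

\begin{corollary}\label{cor:single}
Finding a single stable pair requires $\Omega(n^2)$ bits. More generally, finding one with probability $p\ge C/n$ requires $\Omega(pn^2)$ bits.
\end{corollary}

Finally, a list of at most $n/C$ candidates for one agent that includes a stable partner gives a $C/n$-accurate set of pairs.

\begin{corollary}\label{cor:shortlist}
It requires $\Omega(n^2)$ bits to output any one agent together with a set of at most $n/C$ candidates that contains a stable partner of that agent.
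\end{corollary}

\begin{remark}
The accuracy threshold $C/n$ is optimal up to the value of $C$. The set of all $n$ pairs containing a fixed man is $1/n$-accurate and needs no communication. Similarly, a uniformly random matching shares one couple in expectation with any given stable matching.
\end{remark}

\begin{remark}
One player can answer any Boolean query about one side's preferences by sending one bit. The three corollaries therefore give the same lower bounds on the number of such queries, even after arbitrary preprocessing of each side. This includes pairwise comparisons within a list.
\end{remark}

\section{Concluding Remarks}

In the worst case, a protocol with $o(n^2)$ communication cannot identify stable pairs at more than a constant times the rate of a blind guess. The reason is that a few returned promotions, whose location is hard to find, can decide the partner of every agent. We have not optimized the constant $C$, and it would be interesting to know whether accuracy $(1+\eta)/n$ already requires quadratic communication for every $\eta>0$. Another question is whether a single stable pair can be found with $O(n^2)$ comparisons. A positive answer would be a step toward determining the comparison complexity of stable matching, which \citet{GNOR19} also left open.

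\clearpage
\appendix
\begin{center}\Large Appendix\end{center}

\section{Omitted Material from Section~\ref{sec:structural}}

\subsection{Proof of Proposition~\ref{prop:anchor}}

\begin{proof}
Let $\mu$ be a stable matching. Let $U$ be the set of men who strictly prefer $\nu$ to $\mu$, and let $V$ be the set of women who strictly prefer $\mu$ to $\nu$. The stability of $\mu$ gives $\nu(U)\subseteq V$, and the stability of $\nu$ gives $V\subseteq\mu(U)$. Comparing sizes, we get $\nu(U)=V=\mu(U)$.

Take $m'\in U$. The woman $\mu(m')$ lies below $\nu(m')$ in his list. She belongs to $V$, so she prefers $m'$ to her partner in $\nu$. Hence $m'$ has a successor $w'$, whom he likes at least as much as $\mu(m')$. If $w'=\mu(m')$, then $w'\in V$. Otherwise, the stability of $\mu$ implies that $w'$ prefers $\mu(w')$ to $m'$. She also prefers $m'$ to $\nu(w')$, so again $w'\in V$. In both cases $m'$ points to the man $\nu(w')\in U$.

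Thus $U$ is closed under pointers and contains no terminal man. Since $m$ is anchored, $m\notin U$. Exchanging the two sides shows that the anchored woman $w$ does not strictly prefer $\nu$ to $\mu$. If $(m,w)\notin\mu$, it follows that $w\in V=\nu(U)$. Then $m\in U$, a contradiction.
\end{proof}

\section{Omitted Material from Section~\ref{sec:steering}}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
Only a man with two labels can have edges of both kinds. Every $r$-edge has $2\le j\le4K+1$. The $\ell$-label of a left-wall man has index at most $-K-1$. His $\ell$-edges thus come from sets $A_t$ and have $j\le-1$. The $\ell$-label of a right-wall man has index at least $N-3K\ge3K$. His $\ell$-edges thus come from sets $C_t$ and have $j\ge5K+1$. This proves the first claim.

By definition, $\nu_t$ covers every woman other than $w_{2t}$ and $w_{2t+1}$ exactly once. It uses each of the following labels exactly once, and no others:
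\[
\ell_i\ \ (-K-t\le i\le t-1)\ \text{in }A_t,\qquad
r_i\ \ (t+2\le i\le t+2K)\ \text{in }B_t,\qquad
\ell_i\ \ (t\le i\le N-t-2K-1)\ \text{in }C_t.
\]
We check each kind of man.
\begin{itemize}[leftmargin=*]
\item A left-wall man $r_i$ is used under his $\ell$-label if $i\le t+1$, and under his $r$-label otherwise.
\item A right-wall man $r_i$ is used under his $\ell$-label if $i\ge t+2K+3$, and under his $r$-label if $i\le t+2K$. Otherwise he belongs to $Z_t$.
\item A man whose only label is $\ell_i$ has $-K\le i\le N-3K-1$, and he is always used.
\item A man whose only label is $r_i$ has $K+2\le i\le2K+2$, and he is used unless he belongs to $Z_t$.
\end{itemize}
This proves the second claim.

Finally, suppose that a pair lies in both $\nu_t$ and $\nu_{t'}$. By the first claim, it has the same label in both. If it lies in parts of the same type, then $t=t'$. Otherwise it lies in, say, $A_t$ and $C_{t'}$. This gives $t-t'=2K+1$, which is impossible.
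\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}

Fix $t$. An \emph{$A$-man} or \emph{$A$-woman} is one who is matched in $A_t$, and similarly for $B$ and $C$. A woman \emph{accepts} an edge if she strictly prefers it to her edge in $\nu_t$. Comparing heights gives Table~\ref{tab:accept}, which we use in the remaining proofs.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Woman $w_j$ & Partner & Height in $\nu_t$ & Accepts $\ell_i$ iff & Accepts $r_i$ iff\\
\midrule
$A$-woman & $\ell_{j-t}$ & $j-2t-1$ & $i>j-t$ & $i\le t$\\
$B$-woman & $r_{j-t}$ & $2t-j$ & $i>t$ & $i<j-t$\\
$C$-woman & $\ell_{j-t-2K-1}$ & $j-2t-4K-3$ & $i>j-t-2K-1$ & $i\le t+2K+1$\\
\bottomrule
\end{tabular}
\caption{The edges that each woman prefers to her edge in $\nu_t$.}\label{tab:accept}
\end{table}

\begin{proof}
We show that no edge of $G_t$ that a man prefers to his own is accepted.

\textbf{Case I} (an $A$-man $\ell_i$): Here $i\le t-1$, and his partner is $w_{i+t}$. He is not a right-wall man, so his better edges are $\ell$-edges to women $w_j$ with $j>i+t$. An $A$-woman refuses because $i<j-t$. A $B$-woman refuses because $i\le t$. A $C$-woman refuses because $j-t-2K-1\ge t>i$.

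\textbf{Case II} (a $B$-man $r_i$): Here $i\ge t+2$, and his partner is $w_{i+t}$. His better $r$-edges go to $A$-women and $B$-women $w_j$ with $j<i+t$. An $A$-woman refuses because $i>t$, and a $B$-woman refuses because $i>j-t$. If he is a left-wall man, he also prefers his $\ell$-edges. These have $j\le-1$, so they go to $A$-women. His $\ell$-label has index $1-K-i<-K-t\le j-t$, so they are refused.

\textbf{Case III} (a $C$-man $\ell_i$): His better $\ell$-edges go to $C$-women $w_j$ with $j>i+t+2K+1$, who refuse. If he is a right-wall man, he also prefers his $r$-edges. Since he is matched under his $\ell$-label, his $r$-label has index $i'\ge t+2K+3$. Both $A$-women and $C$-women refuse this label. A $B$-woman $w_j$ refuses it too, because $j-t\le t+2K<i'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:men}}

\begin{proof}
We determine the successor of the man matched to each woman $w_j$.

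\textbf{Case I} ($A$-men):
\begin{itemize}[leftmargin=*]
\item Let $-K<j<2t-1$. The edge $(\ell_{j-t},w_{j-1})$ lies in $A_{t-1}$. It is next in his list and is accepted. His successor is $w_{j-1}$.
\item Let $j=2t-1$. The man is $\ell_{t-1}$, and he has no other label. His edges in sets $A_{t'}$ have $t'\ge t$, so they go to women of index at least $2t-1$. His edges in sets $C_{t'}$ go to women of index at least $2K+1$. Thus $w_{2t-1}$ is last among his edges, and he is terminal.
\item Let $j=-K$. The man is $\ell_{-K-t}=r_{t+1}$, and he has no later $\ell$-edge. His $r$-edges lie in sets $B^+_{t'}$ with $t'\le t-1$, so they go to women of index at most $2t$. The woman $w_{2t}$ is deleted, and $A$-women refuse $r_{t+1}$. He is terminal.
\end{itemize}

\textbf{Case II} ($B$-men):
\begin{itemize}[leftmargin=*]
\item Let $j=2t+2$. The man is the left-wall man $r_{t+2}$. His $r$-edges lie in sets $B^+_{t'}$ with $t'\le t$, so $w_{2t+2}$ is last among his edges. He is terminal.
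\item Let $2t+2<j\le2t+2K$. The edge $(r_{j-t},w_{j+1})$ lies in $B_{t+1}$ and is next in his list. If $w_{j+1}$ is a $B$-woman, she accepts because $j-t<j+1-t$. Otherwise she is a $C$-woman, and she accepts because $j-t=t+2K$. His successor is $w_{j+1}$.
\end{itemize}

\textbf{Case III} ($C$-men):
\begin{itemize}[leftmargin=*]
\item Let $j>2t+2K+1$. His edge to the $C$-woman $w_{j-1}$ lies in $C_{t-1}$. It is next in his list and is accepted. His successor is $w_{j-1}$.
\item Let $j=2t+2K+1$. The man is $\ell_t$, and he has no other label. His edges in sets $A_{t'}$ have $t'\ge t+1$, so they go to women of index at least $2t+1$. His edges in sets $C_{t'}$ go to women of index at least $2K+1>2t+1$. His later edges therefore go to $B$-women or to the deleted woman $w_{2t+1}$. Since $B$-women refuse $\ell_t$, he is terminal.
\end{itemize}

Thus pointers among the $A$-men move left and end at a terminal man. Pointers from nonterminal $B$-men move right, and pointers from nonterminal $C$-men move left, until they reach the terminal man $\ell_t$.
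\end{proof}

\subsection{Proof of Lemma~\ref{lem:women}}

\begin{proof}
Heights at a woman are distinct integers. We scan each woman's list downward from her partner, starting with the two labels whose heights are lower by one and by two.

The label that is lower by one never provides a successor, even when it is an edge:
\begin{itemize}[leftmargin=*]
\item For an $A$-woman, it is $r_{t+1}$. This left-wall man is matched under his $\ell$-label, which he prefers.
\item For a $B$-woman, it is $\ell_t$. He is matched to $w_{2t+2K+1}$, whom he prefers to every $B$-woman.
\item For a $C$-woman, it is $r_{t+2K+2}$, who is deleted.
\end{itemize}
We now consider the rest of the list of each woman $w_j$.

\textbf{Case I} ($A$-women): The label that is lower by two is $\ell_{j-t-1}$, and this edge lies in $A_{t+1}$. If $j>-K$, this man is matched to $w_{j-1}$ and prefers $w_j$. So $w_j$ points to $w_{j-1}$. If $j=-K$, he is the left-wall man $r_{t+2}$. He is matched under his $r$-label and prefers any $\ell$-edge. So $w_{-K}$ points to his partner, the $B$-woman $w_{2t+2}$.

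\textbf{Case II} ($B$-women): Let $j<2t+2K$. The label that is lower by two is $r_{j-t+1}$, and this edge lies in $B^+_{t-1}$. This man is matched to $w_{j+1}$ and prefers $w_j$. So $w_j$ points to $w_{j+1}$.

Let $j=2t+2K$. Her $r$-edges lie in sets $B^+_{t'}$ with $t'\ge t$, so none of them is below her partner. Since $j>2K-1$, she occurs in no set $A_{t'}$. Her $\ell$-edges therefore lie in sets $C_{t'}$ with $t'\le t-1$, and their labels have index $j-t'-2K-1\ge t$. Only $\ell_t$ can be below her partner, and he was excluded above. She is terminal.

\textbf{Case III} ($C$-women): Let $j\ge2t+2K+3$. The label that is lower by two is $\ell_{j-t-2K-2}$, and this edge lies in $C_{t+1}$. This man is matched to $w_{j-1}$ and prefers $w_j$. So $w_j$ points to $w_{j-1}$.

Let $j\in\{2t+2K+1,\,2t+2K+2\}$. Her $\ell$-edges lie in sets $C_{t'}$ with $t'\le t$, so none of them is below her partner. Her $r$-edges lie in sets $B^+_{t'}$ with $j\le2t'+2K+1$. For both values of $j$, their labels have index $j-t'\le t+2K+1$. By Table~\ref{tab:accept}, she prefers all of them to her partner. She is terminal.

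Thus pointers among the $A$-women move left and then pass to the $B$-women. There they move right until they reach $w_{2t+2K}$. Pointers from nonterminal $C$-women move left until they reach $w_{2t+2K+2}$.
\end{proof}

\end{document}
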